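# A closed formula for the charmed bijection, and a short proof that it takes Kreweras to Kroweras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dequêne, Frieden, Iraci, Schreier-Aigner, Thomas and Williams proved that, for every standard Coxeter element of $S_n$, there is a unique support-preserving bijection from noncrossing to nonnesting partitions that takes the Kreweras complement to the Kroweras complement. We give a short direct proof. We define the bijection by one inequality: a root lies in the image of $\pi$ when the number of chords of $\pi$ leaving a certain arc exceeds the rank of the root. Toggling a root moves its arc by one step. Toggling every root once therefore rotates the chord diagram, and this rotation is the Kreweras complement.

## 1. The theorem

Fix $n\ge 2$. Write $s_a=(a\ \ a{+}1)$ and compose permutations from right to left. Let $\mathbf c$ be a word containing each of $s_1,\dots,s_{n-1}$ exactly once. Its product $c$ is a *standard Coxeter element*.

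**Noncrossing partitions.** Let $\ell_T(\pi)$ be the least number of transpositions with product $\pi$, and put
$$\mathrm{NC}(c)=\{\pi\in S_n:\ \ell_T(\pi)+\ell_T(\pi^{-1}c)=n-1\}.$$
The *Kreweras complement* is $\mathrm{Krew}_c(\pi)=\pi^{-1}c$. The *support* $\mathrm{Supp}(\pi)$ is the set of $a$ such that $s_a$ occurs in a reduced word for $\pi$, as in [1, Definition 3.1]. Equivalently, it is the set of $a$ such that $\pi$ does not preserve $\{1,\dots,a\}$.

**Nonnesting partitions.** We identify the positive roots of type $A_{n-1}$ with the intervals $[a,b]$, $1\le a\le b\le n-1$, ordered by inclusion. The root $[a,b]$ corresponds to the transposition $(a\ \ b{+}1)$. Let $\mathrm{NN}$ be the set of order ideals of this poset, and let $\mathrm{Supp}(J)=\{a:[a,a]\in J\}$.

The *toggle* at a root $\alpha$ adds or removes $\alpha$ if the result is an order ideal, and otherwise does nothing. Thus it changes $J$ exactly when $J$ contains every lower cover of $\alpha$ and no upper cover of $\alpha$.

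The *Kroweras complement* $\mathrm{Krow}_c$ [1, 10] toggles every root once, in the order of the inversion sequence of the leftmost reduced word for the longest element $w_\circ$ in $\mathbf{ccc}\cdots$. Every reduced word extends to one for $w_\circ$, so this word is found greedily, and the order is the following.

> Start with the list $1,2,\dots,n$ and read $\mathbf{ccc}\cdots$ from left to right. The letter $s_m$ swaps the entries in positions $m,m+1$ if they are in increasing order, and is skipped otherwise. When the entries $i<j$ are swapped, toggle the root $[i,j-1]$.

**Theorem 1** ([1, Theorem 1.5]). *For every standard Coxeter element $c\in S_n$ there is a unique bijection $\Theta:\mathrm{NC}(c)\to\mathrm{NN}$ such that*
$$\Theta\circ\mathrm{Krew}_c=\mathrm{Krow}_c\circ\Theta\qquad\text{and}\qquad \mathrm{Supp}\circ\Theta=\mathrm{Supp}.$$

**Previous work.** For $c=s_1\cdots s_{n-1}$, equivariance is the known correspondence between rotation of noncrossing matchings and promotion [7, 8]. Armstrong, Stump and Thomas [2] proved a related theorem for rowmotion and bipartite Coxeter elements.

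For general $c$, the only proof I know is that of [1]. It constructs the bijection through balanced pairs of sets and families of kissing lattice paths, and then inducts over Coxeter elements, starting from $s_1\cdots s_{n-1}$. The inductive step uses Auslander–Reiten quivers to conjugate one Kroweras complement to the next. A second induction, with a case analysis of path configurations, shows that this conjugation is compatible with the bijections.

**What is new.** We give the closed formula (3) for $\Theta$ and verify it one toggle at a time, for the given $c$. The proof needs no path families, quivers or change of Coxeter element, and it does not assume the case $c=s_1\cdots s_{n-1}$. It occupies Sections 2 and 3. Its only outside inputs are the classical facts (F1) and (F2) below.

Our two lemmas are versions of known facts, and we prove both. Lemma 2 is the local rule of growth diagrams and tropical friezes (compare [5, §4] and [9]). Lemma 3 is a type $A$ case of a property of sorting words [6, Proposition 3.11]. The idea of deducing uniqueness from the supports along an orbit comes from [1].

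Section 4 is not needed for Theorem 1. It shows directly that (3) agrees with the lattice path construction of [1].

## 2. The formula

Let
$$D=\{j:\ 1<j<n,\ s_j\text{ precedes }s_{j-1}\text{ in }\mathbf c\},\qquad U=\{1,\dots,n\}\setminus D.$$
Let $u_a$ and $d_a$ be the numbers of elements of $U$ and of $D$ that are at most $a$. Thus $u_a+d_a=a$.

Applied from right to left, the letters of $\mathbf c$ carry each $j\in U\setminus\{n\}$ up to the next element of $U$. They carry each $j\in D\cup\{n\}$ down to the next element of $D\cup\{1\}$. So $c$ is the cycle that lists $U$ in increasing order and then $D$ in decreasing order.

**Chords.** Place the elements of $\mathbb Z/2n$ in order around a circle. For $j=c^{k-1}(1)$, name the points $2k-1$ and $2k$ by $j^-$ and $j^+$. For $\pi\in S_n$, let $M(\pi)$ be the perfect matching with chords $\{j^+,\pi(j)^-\}$. We use two classical facts.

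* **(F1)** A permutation $\pi$ lies in $\mathrm{NC}(c)$ if and only if its cycles form a noncrossing partition for the circular order given by $c$, with each cycle running in that circular order [3]. Equivalently, no two chords of $M(\pi)$ cross (see [2, §2.1]).
* **(F2)** Both $\mathrm{NC}(c)$ and $\mathrm{NN}$ have $\frac1{n+1}\binom{2n}{n}$ elements. For the first see [4]; the second is the count of Dyck paths.

Subtracting $1$ from both ends of $\{j^+,\pi(j)^-\}$ gives $\{j^-,i^+\}$, where $c(i)=\pi(j)$, that is, $j=\pi^{-1}c(i)$. This is the familiar fact that $M(\mathrm{Krew}_c\pi)$ is $M(\pi)$ rotated by $-1$.

**Windows.** A *window* is an arc $(p,q]=\{p+1,\dots,q\}\subseteq\mathbb Z/2n$, where $0\le q-p\le 2n$. A chord *leaves* a window if it has exactly one end in it. For $\pi\in\mathrm{NC}(c)$, let $h(W)=h_\pi(W)$ be the number of chords of $M(\pi)$ that leave $W$. Adding one point to $W$ changes $h(W)$ by $\pm1$, and
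$$h(W)\equiv |W|\pmod 2,\qquad 0\le h(W)\le\min(|W|,\,2n-|W|).\tag{1}$$
Since $\mathrm{Krew}_c$ is a rotation,
$$h_{\mathrm{Krew}_c\pi}(W)=h_\pi(W+1).\tag{2}$$

Give the root $[a,b]$ the window $W_{a,b}=(-d_a-d_b,\ u_a+u_b]$, which has $a+b$ points. Define
$$\boxed{\ \Theta(\pi)=\bigl\{[a,b]:\ h_\pi(W_{a,b})>b-a\bigr\}.\ }\tag{3}$$

By the definition of $W_{a,b}$, raising one endpoint of a root from $j-1$ to $j$ changes its window as follows:
$$(p,q]\ \longmapsto\ \begin{cases}(p,q+1]&\text{if }j\in U,\\ (p-1,q]&\text{if }j\in D.\end{cases}\tag{4}$$

**Example.** The running example of [1] has $c=(1\,3\,4\,7\,9\,8\,6\,5\,2)$ and $\pi=(1\,8\,6)(3\,7)$. Here $D=\{2,5,6,8\}$, and the chords in $\mathbb Z/18$ are
$$\{1,14\},\{2,11\},\{3,8\},\{4,7\},\{5,6\},\{9,10\},\{12,13\},\{15,16\},\{17,18\}.$$
Five chords leave $W_{2,5}=(-3,4]$, so $[2,5]\in\Theta(\pi)$. Four chords leave $W_{2,6}=(-4,4]$, so $[2,6]\notin\Theta(\pi)$. The maximal roots of $\Theta(\pi)$ are $[1,4]$, $[2,5]$, $[3,6]$ and $[6,7]$, as in [1].

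## 3. Proof of Theorem 1

**Lemma 2.** *Let $0<q-p<2n$. Unless $h(p+1,q]=h(p,q+1]=0$, we have*
$$h(p,q]+h(p+1,q+1]=h(p+1,q]+h(p,q+1].$$

*Proof.* The four windows differ only at the points $p+1$ and $q+1$. A chord using neither point leaves all four windows or none. A chord using exactly one of them contributes $1$ to each side. So the identity holds unless $\{p+1,q+1\}$ is a chord. In that case no chord leaves $(p+1,q]$ or $(p,q+1]$, because chords do not cross. ∎

**Lemma 3.** *Suppose the root $\beta$ is obtained from the root $\alpha$ by raising one endpoint from $j-1$ to $j$. Then $\mathrm{Krow}_c$ toggles $\alpha$ before $\beta$ if $j\in U$, and after $\beta$ if $j\in D$.*

*Proof.* Note that $1<j<n$. Suppose $j\in U$, and follow the entry $j$ through the swapping procedure. The first letter to touch position $j$ is $s_{j-1}$, which moves $j$ to the left. Once $s_m$ has moved $j$ to position $m>1$, the next letter to touch that position is $s_{m-1}$, because $s_{m-1}$ and $s_m$ alternate in $\mathbf{ccc}\cdots$. All entries to the left of $j$ are still smaller than $j$, so $j$ moves left again.

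Hence $j$ is swapped with every smaller entry before it is swapped with any larger one. For $i<j<k$, the relative order of these three entries must therefore evolve as
$$ijk\to jik\to jki\to kji.$$
That is, their swaps occur in the order $ij,\ ik,\ jk$. If $j\in D$, the mirror argument moves $j$ all the way to the right and gives the order $jk,\ ik,\ ij$.

If $\alpha=[a,j-1]$ and $\beta=[a,j]$, these roots correspond to the swaps $ij$ and $ik$ with $(i,k)=(a,j+1)$. If $\alpha=[j-1,b]$ and $\beta=[j,b]$, they correspond to $ik$ and $jk$ with $(i,k)=(j-1,b+1)$. ∎

### Step 1. $\Theta(\pi)$ is an order ideal with the same support as $\pi$

Passing from $[a,b]$ to a lower cover decreases $b-a$ by $1$. By (4), it decreases $h(W_{a,b})$ by at most $1$. So $\Theta(\pi)$ is an order ideal.

By the cycle form of $c$, the window $W_{a,a}=(-2d_a,2u_a]$ consists of the points $j^\pm$ with $j\le a$. A chord leaves it exactly when $\pi$ does not preserve $\{1,\dots,a\}$. Thus $\mathrm{Supp}(\Theta(\pi))=\mathrm{Supp}(\pi)$.

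### Step 2. Equivariance

Apply the toggles of $\mathrm{Krow}_c$ to $\Theta(\pi)$ one at a time, and write $h=h_\pi$ throughout. Let the *current window* of $[a,b]$ be $W_{a,b}$ before the toggle at $[a,b]$ has been applied, and $W_{a,b}+1$ afterwards.

**Claim.** *At every stage, $[a,b]$ lies in the ideal if and only if its current window $W$ satisfies $h(W)>b-a$.*

At the start this is (3). At the end it says, by (2), that $\mathrm{Krow}_c(\Theta(\pi))=\Theta(\mathrm{Krew}_c\pi)$.

Suppose the claim holds just before the toggle at $[a,b]$. Write $W_{a,b}=(p,q]$ and $r=b-a$, and put
$$x=h(p,q],\qquad x'=h(p+1,q+1],\qquad y=h(p+1,q],\qquad z=h(p,q+1].$$
Each of $x,x'$ differs by $1$ from each of $y,z$, and $x\equiv x'\equiv r\pmod 2$. We must show that the toggle changes the ideal if and only if exactly one of $x,x'$ exceeds $r$, that is, if and only if $\{x,x'\}=\{r,r+2\}$.

Rule (4) and Lemma 3 give the current windows of the neighbours of $[a,b]$.

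| Endpoint change | Case | Original window | Already toggled? | Current window |
|---|---|---|---|---|
| $j-1\to j$ | $j\in U$ | $(p,q+1]$ | no | $(p,q+1]$ |
| $j-1\to j$ | $j\in D$ | $(p-1,q]$ | yes | $(p,q+1]$ |
| $j\to j-1$ | $j\in U$ | $(p,q-1]$ | yes | $(p+1,q]$ |
| $j\to j-1$ | $j\in D$ | $(p+1,q]$ | no | $(p+1,q]$ |

So the lower covers $[a,b-1]$ and $[a+1,b]$ lie in the ideal exactly when $y>r-1$ and $z>r-1$, respectively. The upper covers $[a-1,b]$ and $[a,b+1]$ lie outside it exactly when $y\le r+1$ and $z\le r+1$, respectively. If one of these covers does not exist, its inequality holds automatically by (1):

* if $a=b$, then $y,z\ge0>r-1$;
* if $a=1$, then $y\le a+b-1=r+1$;
* if $b=n-1$, then $z\le 2n-(a+b+1)=r+1$.

By parity, the toggle therefore changes the ideal if and only if $y=z=r+1$.

If $y=z=r+1$, then $x,x'\in\{r,r+2\}$, and Lemma 2 gives $x+x'=2r+2$. Hence $\{x,x'\}=\{r,r+2\}$. Conversely, if $\{x,x'\}=\{r,r+2\}$, then $y$ and $z$ differ by $1$ from both numbers, so $y=z=r+1$. This proves the claim.

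### Step 3. Bijectivity and uniqueness

We first show that the sequence $\bigl(\mathrm{Supp}(\mathrm{Krew}_c^t\pi)\bigr)_{t\ge0}$ determines $\pi$. Call a window *closed* if no chord of $M(\pi)$ leaves it. By Step 1 and (2), the sequence records which of the windows $W_{a,a}+t$ are closed. These are all the windows of sizes $2,4,\dots,2n-2$. Windows of odd size are never closed, and the whole circle always is. So the sequence determines all closed windows. Since chords do not cross, the partner of the point $p+1$ is the least $q>p$ for which $(p,q]$ is closed. This recovers $M(\pi)$, and hence $\pi$.

Now let $\Psi:\mathrm{NC}(c)\to\mathrm{NN}$ be any equivariant, support-preserving map. If $\Psi(\pi)=\Theta(\pi')=J$, then
$$\mathrm{Supp}(\mathrm{Krew}_c^t\pi)=\mathrm{Supp}(\mathrm{Krow}_c^tJ)=\mathrm{Supp}(\mathrm{Krew}_c^t\pi')\quad\text{for all }t\ge 0,$$
so $\pi=\pi'$. Taking $\Psi=\Theta$ shows that $\Theta$ is injective, and hence bijective by (F2). For general $\Psi$, each $\Psi(\pi)$ then equals some $\Theta(\pi')$, and $\pi'=\pi$. Thus $\Psi=\Theta$, and Theorem 1 is proved. ∎

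## 4. Complement: the lattice paths are level lines

Theorem 6.4 of [1] identifies the bijection of Theorem 1 with a map $\mathrm{Charm}_c$ defined by lattice paths. This also follows directly from (3). We first recall the definition [1, §5].

Draw a vertex $(i,j)$ at the point $\bigl(\frac{i+j}2,\,j-i\bigr)$ for $1\le i\le j\le n$. For $i<j$ it represents the root $[i,j-1]$, and we call $(i,i)$ the *ground vertex* $i$. A *path* joins two ground vertices, passing only through roots, by steps $(i,j)\to(i,j+1)$ and $(i,j)\to(i+1,j)$. Two paths *kiss* at a root if both pass through it without crossing. A root $(i,j)$ is *charmed* if $1<i<j<n$ and exactly one of $i,j$ lies in $D$. Otherwise it is *ordinary*.

A family of paths that neither cross nor share edges is *intimate* if:

* **(a)** every ordinary root on or below a path lies on exactly one path;
* **(b)** every valley at a charmed root is a kiss;
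* **(c)** no path contains a root above a charmed peak, unless that peak is a kiss.

Call the cycles of $\pi$ its *blocks*. The ideal $\mathrm{Charm}_c(\pi)$ consists of the roots on or below the unique intimate family whose paths start at the non-maximal elements of blocks and end at the non-minimal elements of blocks. From [1] we use only this definition, including the uniqueness that makes it meaningful.

**Proposition 4.** $\Theta=\mathrm{Charm}_c$.

*Proof.* Define $W_{a,b}$ by the same formula for all $0\le a\le b\le n$, and consider the integers
$$g(a,b)=\tfrac12\bigl(h(W_{a,b})-(b-a)\bigr),\qquad f(a,b)=\max(g(a,b),0).$$
By (1), $f(a,b)=0$ if $a=0$ or $b=n$. Regard $f$ and $g$ as functions on the cells of the grid, where the cells south, west, east and north of the vertex $(i,j)$ have indices
$$\mathsf S=(i,j-1),\qquad \mathsf W=(i-1,j-1),\qquad \mathsf E=(i,j),\qquad \mathsf N=(i-1,j).$$
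A ground vertex has no south cell. When we cross an edge upwards, both $g$ and $f$ drop by $0$ or $1$.

Take the upper boundaries of the regions $\{f\ge m\}$, $m\ge1$, and cut them at ground vertices. The resulting paths neither cross nor share edges. Exactly $f(\mathsf S)-f(\mathsf N)$ of them pass through a given root. The roots on or below them are those with $f(\mathsf S)\ge1$, which form $\Theta(\pi)$. It remains to show that this family is intimate and has the right endpoints.

*Ordinary roots.* Let $(i,j)$ be ordinary, with $f(\mathsf S)\ge1$. If $i,j$ are both in $U$ or both in $D$, then $\mathsf S$ and $\mathsf N$ have the same window, so $f(\mathsf N)=f(\mathsf S)-1$. Otherwise $i=1$ or $j=n$. Then $f$ vanishes on $\mathsf N$ and on $\mathsf W$ or $\mathsf E$, so $f(\mathsf S)=1$. In both cases exactly one path passes through the root, proving (a).

*Charmed roots.* Suppose exactly one path passes through a charmed root, so $f(\mathsf S)=m\ge1$ and $f(\mathsf N)=m-1$. By (4), for some $p,q$ the cells $\mathsf W,\mathsf E$ have windows $(p+1,q]$ and $(p,q+1]$, while $\mathsf S,\mathsf N$ have windows $(p,q]$ and $(p+1,q+1]$ in some order. At least two chords leave the window of $\mathsf S$, so the exception in Lemma 2 does not occur. Hence
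$$g(\mathsf S)+g(\mathsf N)=g(\mathsf W)+g(\mathsf E).$$
At a valley we would have $g(\mathsf W)=g(\mathsf E)=m$, and so $g(\mathsf N)=m$, a contradiction. This proves (b). At a peak we have $g(\mathsf W)=g(\mathsf E)=m-1$, so $g(\mathsf N)=m-2$. Since $f(\mathsf N)=m-1$, this forces $m=1$. Then $f(\mathsf W)=f(\mathsf E)=0$, so the root is maximal in $\Theta(\pi)$. This proves (c).

*Endpoints.* By (F1), the chords of a block $B$ and the segments $j^-j^+$ for $j\in B$ form a convex polygon, which is a 2-gon if $|B|=1$. If a window contains some but not all of its vertices, exactly two of its sides leave the window. No segment $j^-j^+$ leaves $W_{a,a}$, and only $i^-i^+$ leaves $W_{i-1,i}$. Therefore
$$f(a,a)=\#\{B:\min B\le a<\max B\},$$
$$f(i-1,i)=\#\{B:\ i\notin B,\ \min B<i<\max B\}.$$
A path starts at $i$ exactly when $f(i,i)>f(i-1,i)$, that is, when $i$ is not maximal in its block. A path ends at $i$ exactly when $f(i-1,i-1)>f(i-1,i)$, that is, when $i$ is not minimal in its block. ∎
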